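\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\vec{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{\bf The Plateau problem for spacelike stationary surfaces in the 4-dimensional Lorentz space}
\author{Claude}
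\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We solve the Plateau problem for spacelike surfaces of zero mean curvature in the Lorentz space $\R^4_1$: every closed embedded spacelike $C^1$ curve whose points are pairwise spacelike separated bounds an immersed spacelike stationary disc. More generally, this holds for uniformly acausal rectifiable Jordan curves. Although such discs are saddle points of the area, they can be found by minimizing the Douglas functional. The main difficulty is regularity. Using sewing variations, we show that a minimizer has no interior point where the two Gauss maps satisfy $\phi=\bar\psi$ and, in contrast with the Euclidean 4-space, no interior branch point. We also obtain a curvature estimate, and solve the Dirichlet problem for stationary graphs over convex domains. An example shows that ``acausal'' cannot be weakened to ``achronal''.

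\bigskip
{\bf MSC(2020):\hspace{2mm} 53A10, 53C42, 53C50, 49Q05}

\tableofcontents

\section{Introduction}

A spacelike surface in the L\lowercase{orentz} space $\R^4_1$ is called \emph{stationary} if its mean curvature vector vanishes. Minimal surfaces in $\R^3$ and maximal surfaces in $\R^3_1$ are the familiar examples. In relativity such surfaces are known as extremal surfaces.

Liu, Ma, Wang and Wang \cite{LMWW} developed a global theory of the complete ones. Their key idea is to describe the surface by two independent meromorphic Gauss maps $\phi,\psi$, and to read its degeneration from the equation $\phi=\bar\psi$. Here we use their description of singular points and their curvature formula in studying a question not considered in \cite{LMWW}, namely the Plateau problem. In the two 3-dimensional geometries the answer is classical.\\

\noindent
{\bf Theorem} (Douglas \cite{Douglas}, Rad\'o \cite{Rado}):~
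Every rectifiable Jordan curve in $\R^n$ bounds a possibly branched minimal disc of least area.\\

\noindent
{\bf Theorem} (Osserman \cite{Osserman}, Gulliver \cite{Gulliver}, Alt \cite{Alt}):~
In $\R^3$ such a disc has no interior branch points.\\

\noindent
{\bf Theorem} (Bartnik and Simon \cite{BS}):~
Boundary values on a bounded plane domain which have a spacelike extension are attained by a maximal graph in $\R^3_1$.\\

Does a closed curve in $\R^4_1$ bound a spacelike stationary surface? We show that it does, under a natural causal hypothesis and with no assumption of smallness, symmetry or convexity. Call a Jordan curve $\Gamma$ \emph{uniformly acausal} if there is $\kappa>0$ with
\begin{equation}\label{eq-acausal}
\langle p-q,p-q\rangle\ge\kappa|p-q|^2\qquad\text{for all }p,q\in\Gamma,
\end{equation}
where $|\cdot|$ is the Euclidean norm. This holds for every embedded closed $C^1$ curve with spacelike tangent vectors and spacelike chords. Let $D$ be the open unit disc.\\

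\noindent
{\bf Main Theorem} (Theorem~\ref{thm-main}):~
\emph{Let $\Gamma\subset\R^4_1$ be a uniformly acausal rectifiable Jordan curve. Then there is a continuous map $\vec{x}:\overline D\to\R^4_1$ which maps $\partial D$ weakly monotonically onto $\Gamma$, and whose restriction to $D$ is a real analytic conformal spacelike immersion with zero mean curvature.}\\

In Section~2 we recall the Weierstrass representation, together with the two ways in which it may fail to give an immersion: singular points, where $\phi=\bar\psi$, and branch points. In Section~3 we observe that the Douglas functional is coercive on the parametrizations of $\Gamma$, so that it has a minimizer. Section~4 computes how this functional changes when a small disc is cut out and sewn back differently. This one formula excludes singular points in Section~5, and it excludes true branch points in Section~6, where false ones are also ruled out. The results are collected in Section~7 with some examples, and Section~8 lists open problems.

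It may seem that in a 4-dimensional space the degenerate points could be removed by general position. This is not so. An isolated zero of $\phi-\bar\psi$ carries an index \cite[Section~4]{LMWW}, and when the index is non-zero it survives every small perturbation of the Weierstrass data. As for branch points, discs of least area in the Euclidean space $\R^4$ do have them \cite{Federer}. Their absence in $\R^4_1$ depends on the signature of the normal plane.\\

We close this introduction with the earlier work. Besides \cite{BS}, the Plateau problem in $\R^3_1$ was studied by Quien \cite{Quien}. Thorpe \cite{Thorpe} and Li \cite{Li} treated the Dirichlet problem for maximal graphs of higher codimension. In all these works the normal bundle is negative definite. Eichmair \cite{Eichmair} solved a Plateau problem for marginally outer trapped surfaces in a given spacelike slice; there only one of the two null expansions vanishes. In holography, extremal surfaces of codimension two were brought in by Hubeny, Rangamani and Takayanagi \cite{HRT}, and Wall \cite{Wall} gave a maximin argument for their existence in asymptotically anti-de Sitter spacetimes. We know of no previous general existence and regularity theorem for the Plateau problem in $\R^4_1$. Two reasons may explain this.

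First, the area can be decreased in spacelike normal directions and increased in timelike ones, so neither minimizing nor maximizing it gives a solution.

Second, the cut-and-paste proofs of regularity in $\R^3$ use curves of self-intersection, and comparison with non-harmonic maps. Neither is available here.

Our tools have classical origins. The sewing of Section~4 is Schiffer's interior variation \cite{SS}, and the residues arising from it are Grunsky coefficients. Excluding branch points through higher variations of the Dirichlet integral is the approach of Tromba \cite{Tromba} in $\R^3$. The part played by the first exponent not divisible by the multiplicity is familiar from Micallef and White \cite{MW}. The treatment of false branch points is in the spirit of \cite{Alt,GOR}. We give complete proofs, since none of these results applies directly to an indefinite energy.

\section{Weierstrass representation}

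The inner product $\langle\vec{x},\vec{x}\rangle=\sum_j\epsilon_jx_j^2$, with $\epsilon_1=\epsilon_2=\epsilon_3=1$ and $\epsilon_4=-1$, is extended bilinearly to $\C^4$. Let $z=u+\ii v$ be the coordinate on $D$. A harmonic map $\vec{x}:D\to\R^4_1$ can be written as $\vec{x}=\re\vec{F}$ with $\vec{F}=(F_1,\dots,F_4)$ holomorphic.

\begin{definition}
A non-constant harmonic map $\vec{x}=\re\vec{F}$ is a \emph{generalized stationary disc} if $\langle\vec{F}',\vec{F}'\rangle\equiv0$.
\end{definition}

The induced metric is then $\frac12\langle\vec{F}',\overline{\vec{F}'}\rangle|\dd z|^2$. Where it is positive, $\vec{x}$ is a conformal spacelike immersion with zero mean curvature. Put
\begin{equation}\label{eq-null}
a=F_1+\ii F_2,\quad b=F_1-\ii F_2,\quad U=F_3+F_4,\quad V=F_3-F_4.
\end{equation}
Then $\langle\vec{F},\vec{F}\rangle=ab+UV$, and the conformality condition reads
\begin{equation}\label{eq-conformal}
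\dd a\,\dd b+\dd U\,\dd V=0.
\end{equation}
After a Lorentz transformation $U$ is non-constant. Setting $\phi=\dd a/\dd U$, $\psi=\dd b/\dd U$ and $\dd h=\dd U/4$, we get the representation of \cite[Section~2]{LMWW}:
\begin{equation}
\vec{x}=2\re\int\Big(\phi+\psi,\,-\ii(\phi-\psi),\,1-\phi\psi,\,1+\phi\psi\Big)\dd h.
\end{equation}
The meromorphic functions $\phi,\psi$ are the two \emph{Gauss maps}. Lorentz transformations act on $\phi$ and $\bar\psi$ by a common M\"obius transformation, so both may be assumed finite at any given point. A direct computation gives
\begin{align}
\langle\vec{F}'(z),\overline{\vec{F}'(w)}\rangle&=8\big(\phi(z)-\overline{\psi(w)}\big)\big(\overline{\phi(w)}-\psi(z)\big)h'(z)\overline{h'(w)},\label{eq-herm}\\
\langle\vec{F}'',\vec{F}''\rangle&=16\,\phi'\psi'h'^2.\label{eq-hopf}
\end{align}
At immersed points the Gaussian curvature $K$ and the normal curvature $K^\perp$ satisfy
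\begin{equation}\label{eq-curv}
(-K+\ii K^\perp)\,\dd M=\frac{4\phi'\overline{\psi'}}{(\phi-\bar\psi)^2}\,\dd u\wedge\dd v,
\end{equation}
again by \cite[Section~2]{LMWW}.

\begin{definition}\label{def-points}
Near $z_0\in D$ write $\vec{F}'=(z-z_0)^m\big(\vec{A}_0+\vec{A}_1(z-z_0)+\cdots\big)$ with $\vec{A}_0\ne0$. We call $z_0$ a \emph{singular point} if $\langle\vec{A}_0,\overline{\vec{A}_0}\rangle=0$. By \eqref{eq-herm} this means $\phi(z_0)=\overline{\psi(z_0)}$. A non-singular point with $m\ge1$ is a \emph{branch point of multiplicity $n=m+1$}.
\end{definition}

Since $\langle\vec{A}_0,\overline{\vec{A}_0}\rangle\ge0$ by \eqref{eq-herm}, a generalized stationary disc is a spacelike immersion exactly when it has neither singular points nor branch points.

\begin{remark}\label{rem-null}
At a singular point, $\re\vec{A}_0$ and $\im\vec{A}_0$ are null and orthogonal to each other. In Lorentz signature such vectors are parallel. Hence $\vec{A}_0$ is a complex multiple of a real null vector.
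\end{remark}

\section{Acausal curves and the Douglas functional}

Let $\Gamma$ be a uniformly acausal rectifiable Jordan curve, and fix a Lipschitz homeomorphism $\gamma:\partial D\to\Gamma$. A map $\partial D\to\Gamma$ is \emph{weakly monotone} if it has the form
\begin{equation}\label{eq-monotone}
\mathrm{e}^{\ii t}\mapsto\gamma(\mathrm{e}^{\ii\theta(t)}),\qquad\theta\text{ continuous and non-decreasing},\quad\theta(t+2\pi)=\theta(t)+2\pi.
\end{equation}
For a real function $f$ on a Riemann surface write $\Dir(f)=\int|\nabla f|^2$. Let $\mathcal{C}(\Gamma)$ be the set of continuous maps $\vec{x}:\overline D\to\R^4_1$ which are harmonic in $D$, weakly monotone on $\partial D$, and have $\Dir(x_j)<\infty$ for all $j$. Define
\[
E(\vec{x})=\sum_j\epsilon_j\Dir(x_j).
\]
Both $\mathcal{C}(\Gamma)$ and $E$ are invariant under conformal automorphisms of $D$, and $E$ is Lorentz invariant. For a generalized stationary disc, $E$ is twice the area.

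On the space of all maps with given boundary values, $E$ is unbounded in both directions. On harmonic maps, however, Douglas' formula \cite{Douglas} applied to each component gives
\begin{equation}\label{eq-douglas}
E(\vec{x})=\frac1{8\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}
\frac{\langle\vec{x}(\mathrm{e}^{\ii s})-\vec{x}(\mathrm{e}^{\ii t}),\,\vec{x}(\mathrm{e}^{\ii s})-\vec{x}(\mathrm{e}^{\ii t})\rangle}{\sin^2\frac{s-t}{2}}\,\dd s\,\dd t .
\end{equation}
This involves only chords of $\Gamma$, and these are spacelike.

\begin{proposition}\label{prop-exist}
The functional $E$ attains its minimum on $\mathcal{C}(\Gamma)$.
\end{proposition}
\begin{proof}
The harmonic extension of $\gamma$ lies in $\mathcal{C}(\Gamma)$. By \eqref{eq-acausal} and \eqref{eq-douglas},
\begin{equation}\label{eq-coercive}
E(\vec{x})\ge\kappa\sum_j\Dir(x_j).
\end{equation}
Normalize a minimizing sequence so that three fixed points of $\partial D$ go to three fixed points of $\Gamma$. Its Euclidean Dirichlet integrals are bounded by \eqref{eq-coercive}. By the Courant--Lebesgue lemma \cite[Chapter~III]{Courant}, weakly monotone boundary values with this normalization and such a bound are equicontinuous. So a subsequence converges uniformly on $\overline D$ to some $\vec{x}\in\mathcal{C}(\Gamma)$. The integrand of \eqref{eq-douglas} is non-negative, and Fatou's lemma shows that $\vec{x}$ is a minimizer.
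\end{proof}

The case where one Gauss map is constant can be settled at once.

\begin{lemma}\label{lem-nullplane}
If a generalized stationary disc $\vec{x}\in\mathcal{C}(\Gamma)$ lies in a null hyperplane, then it is a spacelike immersion on $D$.
\end{lemma}
\begin{proof}
We may assume that $x_3-x_4$ is constant. By \eqref{eq-acausal}, $\Gamma$ projects injectively onto a Jordan curve in the $(x_1,x_2)$-plane. By \eqref{eq-conformal}, $g=x_1+\ii x_2$ is holomorphic or antiholomorphic, and the induced metric is $|\dd g|^2$. The argument principle shows that $g$ takes each value off this Jordan curve at most once. Near a critical point $g$ would take an open set of values at least twice. Hence $\dd g$ never vanishes.
\end{proof}

\medskip
\noindent\textbf{Convention:} From Section~4 to Section~6, $\vec{x}=\re\vec{F}$ is an arbitrary minimizer of $E$ on $\mathcal{C}(\Gamma)$. Any point of $D$ under discussion is moved to $z=0$ by an automorphism of $D$.

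\section{Sewing variations}

Since a harmonic map does not minimize $E$ for its own boundary values, an upper bound for the energy of a competitor cannot be obtained just by writing down an extension. We need a formula for the energy of the harmonic one.

\subsection{The variation formula}

Fix a holomorphic coordinate $y$ centered at $0$, and $r>0$ such that $\{|y|\le7r\}$ is a compact disc in $D$. Let $Y(\zeta)$ be holomorphic on $r\le|\zeta|\le6r$, with $\delta(Y)=\sup|Y(\zeta)-\zeta|$ sufficiently small. Then $Y$ is injective on $\frac32r\le|\zeta|\le\frac{11}2r$. Remove $\{|y|\le2r\}$ from $D$, and sew in the Jordan domain of the $\zeta$-plane bounded by $Y^{-1}(\{|y|=5r\})$, identifying $\zeta$ with $y=Y(\zeta)$ over $2r<|y|<5r$. We obtain a Riemann surface $D_Y$ which coincides with $D$ near the boundary, and is again conformally a disc.

For $f$ holomorphic on $\{|y|\le 7r\}$, the Laurent decomposition gives
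\[
f\circ Y=f^++f^-,
\]
with $f^+$ holomorphic on $|\zeta|<6r$, and $f^-$ holomorphic on $|\zeta|>r$ and zero at $\infty$. For functions $g$ of the latter kind put $\|g\|=\sup_{|\zeta|\ge3r/2}|g|$. We write $\Res$ for $\frac1{2\pi\ii}\oint$ over a circle centered at $\zeta=0$ in the annulus under consideration, and define
\begin{equation}\label{eq-B}
B(f,g)=\Res f^-\dd g^+ .
\end{equation}
This complex bilinear form is symmetric, because $f\,\dd g$ is exact and so
\[
0=\Res f\,\dd g=\Res f^-\dd g^++\Res f^+\dd g^-=B(f,g)-B(g,f).
\]

\begin{lemma}\label{lem-sewing}
Let $f$ be holomorphic on $D$ with $\Dir(\re f)<\infty$. Let $f_Y$ be the real harmonic function on $D_Y$ with the same boundary values as $\re f$. Then
\begin{equation}\label{eq-sewing}
\Dir(f_Y)-\Dir(\re f)=2\pi\re B(f,f)+R_Y(f^-,f^-),
\end{equation}
where $R_Y$ is a symmetric real bilinear form with the following properties.

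(1) $|R_Y(g,\tilde g)|\le C\|g\|\,\|\tilde g\|$, with $C$ independent of $Y$.

(2) If $y=z$, then as $\delta(Y)\to0$ we have, uniformly for $\|g\|\le1$,
\[
R_Y(g,g)\longrightarrow 2\pi\sum_{j\ge1}j|g_j|^2,\qquad g=\sum_{j\ge1}g_j\zeta^{-j}.
\]
\end{lemma}
\begin{proof}
Let $c$ be the circle $|y|=3r$, and $O$ the part of $D$ outside $c$. Fix a cut-off function $\chi$ equal to $1$ for $|y|\le\frac72r$ and to $0$ for $|y|\ge\frac92r$. Put $q=\chi\re f^-$. Let $W$ be the smooth function on $D_Y$ equal to $\re f-q$ on $O$ and to $\re f^+$ inside $c$. Put $I=\oint_c\overline{f^-}\,\dd f^+$.

Inside $c$, Stokes' theorem shows that the Dirichlet integrals of $W$ and $\re f$ differ by
\[
\frac1{2\ii}\oint_c\big(\overline{f^+}\,\dd f^+-\bar f\,\dd f\big)=-\im I-\frac1{2\ii}\oint_c\overline{f^-}\,\dd f^-.
\]
On $O$, Green's formula shows that they differ by
\[
2\oint_c\re f^-\,\dd(\im f)+\Dir_O(q)=2\pi\re B(f,f)+\im I+\frac1{\ii}\oint_c\overline{f^-}\,\dd f^-+\Dir_O(q).
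\]
Next, $f_Y=W-W_0$, where $W_0\in H^1_0(D_Y)$ solves $\Delta W_0=\Delta W$, and we have $\Dir(f_Y)=\Dir(W)-\Dir(W_0)$. Here $\Delta W$ equals $-\Delta q$ on $O$ and vanishes elsewhere, so $W_0$ depends only on $f^-$, and does so linearly. Adding up, we get \eqref{eq-sewing} with
\[
R_Y(f^-,f^-)=\frac1{2\ii}\oint_c\overline{f^-}\,\dd f^-+\Dir_O(q)-\Dir(W_0).
\]
The first two terms are $O(\|f^-\|^2)$ by Cauchy's estimates. The third is given by
\begin{equation}\label{eq-W0}
\Dir(W_0)=\sup_{\omega\in H^1_0(D_Y)}\Big(2\int_O\omega\,\Delta q-\Dir(\omega)\Big).
\end{equation}
It is $O(\|f^-\|^2)$ as well, by the Poincar\'e inequality on the fixed domain $O$ for functions vanishing on $\partial D$. Polarization gives (1).

Interpolating between $\zeta$ and $Y(\zeta)$ inside $c$ gives a diffeomorphism $D_Y\to D$ which is the identity on $O$ and has dilatation $1+O(\delta(Y))$. Together with \eqref{eq-W0}, this shows that $R_Y$ converges to the form $R_{\mathrm{id}}$ belonging to $Y(\zeta)=\zeta$. To evaluate it when $y=z$, note that the computation above is valid for $f$ holomorphic only on $r<|z|<1$, if $\Dir(\re f)$ is replaced by $\Dir_O(\re f)+\frac1{2\ii}\oint_c\bar f\,\dd f$. For $f=g$ this quantity equals
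\[
\frac1{2\ii}\oint_{|z|=1}\bar g\,\dd g=-\pi\sum j|g_j|^2,
\]
while $f^+=0$ and $f_Y=\re g(1/\bar z)$ has Dirichlet integral $\pi\sum j|g_j|^2$. This proves (2).
\end{proof}

A conformal map $D\to D_Y$ extends by reflection to an orientation preserving diffeomorphism of the boundary. So the harmonic map on $D_Y$ with the boundary values of $\vec{x}$ gives an element of $\mathcal{C}(\Gamma)$. Applying \eqref{eq-sewing} to each $F_j$, we obtain our basic inequality.

\begin{proposition}\label{prop-basic}
Put $\BB=\sum_j\epsilon_jB(F_j,F_j)=B(a,b)+B(U,V)$. For every sewing,
\begin{equation}\label{eq-basic}
2\pi\re\BB+\sum_j\epsilon_jR_Y(F_j^-,F_j^-)\ge0.
\end{equation}
In particular, with $C$ independent of $Y$,
\begin{equation}\label{eq-key}
-\re\BB\le C\big(\|a^-\|^2+\|b^-\|^2+\|U^-\|\,\|V^-\|\big).
\end{equation}
\end{proposition}
\begin{proof}
The left side of \eqref{eq-basic} is the change of $E$. For \eqref{eq-key}, use Lemma~\ref{lem-sewing}(1) and the identity $R_Y(F_3^-,F_3^-)-R_Y(F_4^-,F_4^-)=R_Y(U^-,V^-)$.
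\end{proof}

\subsection{The derivative of the residue term}

Let $Y$ depend holomorphically on a parameter, and denote by a dot the derivative with respect to it at fixed $\zeta$. Put $\xi=\dot Y/Y_\zeta$, so that $\dot f=\xi f_\zeta$ for every function $f$ of $y$. Differentiating \eqref{eq-B} gives $\dot B(f,g)=\Res\dot f\,\dd g^+-\Res\dot g\,\dd f^-$, that is,
\begin{equation}\label{eq-Bdot}
\dot B(f,g)=\Res\xi\big(f^+_\zeta g^+_\zeta-f^-_\zeta g^-_\zeta\big)\dd\zeta.
\end{equation}
Summing over the components of $\vec{F}$, we find
\begin{equation}\label{eq-BBdot}
\dot\BB=\Res\xi\langle\vec{F}_\zeta,\vec{F}_\zeta\rangle\dd\zeta-2\Res\langle\dot{\vec{F}},\dd\vec{F}^-\rangle .
\end{equation}

\section{Singular points}

In this section we take $y=z$, $r=1/8$, and
\[
Y(\zeta)=\zeta+t\,\xi(\zeta),
\]
where $\xi$ is a polynomial in $1/\zeta$ and $t\in\C$ is small. Then $\BB$ is holomorphic in $t$ and vanishes at $t=0$. Moreover $\vec{F}^-=t\vec{g}+O(t^2)$, where $\vec{g}=\sum_{j\ge1}\vec{g}_j\zeta^{-j}$ is the principal part of $\xi\vec{F}'$ at $0$.

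\begin{proposition}\label{prop-variation}
The minimizer $\vec{x}$ is a generalized stationary disc, and for every $\xi$,
\begin{equation}\label{eq-positive}
\sum_{j\ge1}j\langle\vec{g}_j,\overline{\vec{g}_j}\rangle\ge0.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq-BBdot}, the linear term of $\BB$ is $t\Res\xi\langle\vec{F}',\vec{F}'\rangle\dd\zeta$. The other terms in \eqref{eq-basic} are $O(|t|^2)$, and $\arg t$ is arbitrary. So this residue vanishes for all $\xi$, which means $\langle\vec{F}',\vec{F}'\rangle\equiv0$.

Now $\BB=\beta t^2+O(t^3)$ for some $\beta\in\C$. By Lemma~\ref{lem-sewing}(2), inequality \eqref{eq-basic} becomes
\[
\re(\beta t^2)+|t|^2\sum j\langle\vec{g}_j,\overline{\vec{g}_j}\rangle\ge-o(|t|^2).
\]
Choosing $\arg t$ suitably, we get
\begin{equation}\label{eq-second}
|\beta|\le\sum j\langle\vec{g}_j,\overline{\vec{g}_j}\rangle,
\end{equation}
and \eqref{eq-positive} follows.
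\end{proof}

In a Euclidean space \eqref{eq-positive} would be an empty statement. Here it forces the regularity condition of \cite{LMWW}.

\begin{theorem}\label{thm-singular}
The minimizer has no singular points. In other words, $\phi\ne\bar\psi$ on $D$.
\end{theorem}
\begin{proof}
Suppose that $0$ is singular, and expand $\vec{F}'$ as in Definition~\ref{def-points}. For $k\ge1$ and $\lambda\in\C$ take $\xi=\lambda\zeta^{-m-1}+\zeta^{-m-k-1}$. Then $\vec{g}_1=\lambda\vec{A}_0+\vec{A}_k$, and the other $\vec{g}_j$ do not depend on $\lambda$. Since $\langle\vec{A}_0,\overline{\vec{A}_0}\rangle=0$, inequality \eqref{eq-positive} says that $\re\big(\lambda\langle\vec{A}_0,\overline{\vec{A}_k}\rangle\big)$ is bounded below as a function of $\lambda$. Hence $\langle\vec{A}_k,\overline{\vec{A}_0}\rangle=0$ for all $k$, and $\langle\vec{F}',\overline{\vec{A}_0}\rangle\equiv0$.

By Remark~\ref{rem-null}, $\vec{x}$ lies in a null hyperplane. But then it has no singular points by Lemma~\ref{lem-nullplane}, a contradiction.
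\end{proof}

\begin{remark}
The factorization \eqref{eq-herm} explains this proof. The second variation makes the polarized metric \eqref{eq-herm}, multiplied by the Bergman kernel of $D$, into a positive semi-definite kernel. If such a kernel vanishes at $(w,w)$, then it vanishes at $(z,w)$ for all $z$. So a single solution of $\phi=\bar\psi$ would force one of the two Gauss maps to be constant.
\end{remark}

\begin{proposition}\label{prop-curvature}
At every point of $D$ which is not a branch point,
\[
|-K+\ii K^\perp|\,\dd M\le\frac{4\,\dd u\wedge\dd v}{(1-|z|^2)^2}.
\]
\end{proposition}
\begin{proof}
Both sides are invariant under automorphisms of $D$, so we work at $z=0$. Write $\vec{F}=\sum\vec{C}_jz^j$ and take $Y=\zeta+t/\zeta$. Then $B(z^k,z^l)$ vanishes if $k+l$ is odd, and is a multiple of $t^{(k+l)/2}$ otherwise. One finds $B(z^2,z^2)=2t^2$ and $B(z,z^3)=3t^2$. Thus $\beta=2\langle\vec{C}_2,\vec{C}_2\rangle+6\langle\vec{C}_1,\vec{C}_3\rangle$.

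Conformality gives $4\langle\vec{C}_2,\vec{C}_2\rangle+6\langle\vec{C}_1,\vec{C}_3\rangle=0$, so $\beta=-\frac12\langle\vec{F}'',\vec{F}''\rangle(0)$. Also $\vec{g}=\vec{F}'(0)/\zeta$. By \eqref{eq-herm} and \eqref{eq-hopf}, inequality \eqref{eq-second} now reads $|\phi'\psi'|\le|\phi-\bar\psi|^2$ at $0$. The claim follows from \eqref{eq-curv}.
\end{proof}

\section{Branch points}

\subsection{Two types of branch points}

Suppose that $0$ is a branch point of multiplicity $n\ge2$. The vectors $\re\vec{A}_0$ and $\im\vec{A}_0$ are spacelike, orthogonal and of equal length. After a Lorentz transformation and a translation, $\vec{A}_0$ is a multiple of $(1,-\ii,0,0)$ and $\vec{F}(0)=0$. Then $a$ vanishes to order exactly $n$, and we choose the coordinate $y$ so that
\[
a=y^n.
\]
By Lemma~\ref{lem-nullplane}, neither $U$ nor $V$ vanishes identically. Their orders at $0$, and that of $b$, satisfy
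\begin{equation}\label{eq-orders}
k_0:=\ord U\ge n+1,\quad l_0:=\ord V\ge n+1,\quad\ord b=k_0+l_0-n\ge n+2,
\end{equation}
the last by \eqref{eq-conformal}. For $f=\sum f_jy^j$ write $f=f^\circ+f^*$, where $f^\circ$ consists of the terms with $n\mid j$. Put
\[
k=\ord U^*,\qquad l=\ord V^*,
\]
with the value $\infty$ for the zero function. Since $\dd U=\phi^{-1}\dd a$ and $\dd V=-\psi\,\dd a$, the numbers $k$ and $l$ record the first order at which each Gauss map distinguishes the $n$ sheets.

\begin{definition}
The branch point is \emph{false} if $k=l=\infty$, and \emph{true} otherwise.
\end{definition}

At a false branch point $b$ is also a function of $y^n$, by \eqref{eq-conformal}. Thus, near $0$,
\begin{equation}\label{eq-sheet}
\vec{x}=\vec{x}_0(y^n),
\end{equation}
where $\vec{x}_0$ is a conformal harmonic spacelike embedding of a small disc.

\subsection{True branch points}

We use sewings which split the critical point of $a$. Let $e\ge1$ be an integer, $\rho\in\C\setminus\{0\}$ small, and $|\eta|\le1$. Define $y=Y(\zeta)$ on $|\zeta|\ge2|\rho|$ by
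\begin{equation}\label{eq-family}
y=\zeta\Big(1-\frac\rho\zeta+\eta\Big(\frac\rho\zeta\Big)^{n+e}\Big)^{1/n},
\end{equation}
with the principal root. In terms of $s=\zeta/\rho$ this says
\[
y^n=\rho^n\big(s^{n-1}(s-1)+\eta s^{-e}\big).
\]
We have $|y|\le2|\zeta|$ and $\delta(Y)=O(|\rho|)$.

\begin{lemma}\label{lem-constants}
Let $\eta=0$, and let $k,l$ be positive integers not divisible by $n$. Then
\[
(y^k)^-=\rho^k\big(N_ks^{-1}+O(s^{-2})\big),\qquad B(y^k,y^l)=B_{kl}\,\rho^{k+l},
\]
with non-zero constants $N_k$ and $B_{kl}$.
\end{lemma}
\begin{proof}
The dependence on $\rho$ follows from $y^k=\rho^ks^k(1-1/s)^{k/n}$. This formula also gives $N_k=(-1)^{k+1}\binom{k/n}{k+1}$, which is non-zero because $k/n\notin\mathbb{Z}$.

To find $B_{kl}$, differentiate with respect to $\rho$ at $\rho=1$, computing on a large circle. From $y^n=\zeta^{n-1}(\zeta-\rho)$ we get
\[
\xi=-\frac{\zeta}{n(\zeta-\zeta_0)},\qquad\zeta_0=\frac{n-1}n.
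\]
Let $P_k$ be the polynomial $(y^k)^+$. The second term in \eqref{eq-Bdot} is $O(\zeta^{-4})$ at infinity and has no residue. Therefore
\[
(k+l)B_{kl}=-\frac{\zeta_0}{n}P_k'(\zeta_0)P_l'(\zeta_0).
\]
Since $(y^k)_\zeta=ky^k\dfrac{\zeta-\zeta_0}{\zeta(\zeta-1)}$, we have
\[
P_k'(\zeta_0)=\Res\frac{(y^k)_\zeta\,\dd\zeta}{\zeta-\zeta_0}
=k\Res\zeta^{k-2}\Big(1-\frac1\zeta\Big)^{k/n-1}\dd\zeta
=k(-1)^{k-1}\binom{k/n-1}{k-1}.
\]
This is non-zero, and so is $P_l'(\zeta_0)$.
\end{proof}

\begin{theorem}\label{thm-true}
The minimizer has no true branch points.
\end{theorem}
\begin{proof}
Suppose that $0$ is one. The reflection $x_4\mapsto-x_4$ exchanges $U$ and $V$, so we may assume $k\le l$. Then $k<\infty$. Put
\[
\mu=\min(k+l_0,\;k_0+l)-n.
\]

We first collect some estimates for the family \eqref{eq-family}. Let $f,g$ be fixed holomorphic functions of $y$. On $|s|=2$ we have $f=O(|\rho|^{\ord f})$. By Cauchy's formula, $f$, $f^-$ and their $s$-derivatives are $O(|\rho|^{\ord f})$ on $|s|=4$, and
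\begin{equation}\label{eq-estimates}
\|f^-\|=O(|\rho|^{\ord f+1}),\qquad B(f,g)=\Res f^-\dd g=O(|\rho|^{\ord f+\ord g}).
\end{equation}
These bounds are uniform in $|\eta|\le1$. All the functions involved are holomorphic in $\eta$, so the same bounds hold for their $\eta$-derivatives when $|\eta|\le\frac12$.

When $\eta=0$, every holomorphic function $f$ of $y^n=\zeta^{n-1}(\zeta-\rho)$ has $f^-=0$, and hence $B(f,\cdot)=B(\cdot,f)=0$. This applies to $a$, $U^\circ$ and $V^\circ$. By \eqref{eq-conformal},
\[
\dd b=-\frac{\dd U^\circ\,\dd V^\circ}{\dd a}-\frac{\dd U^*\,\dd V+\dd U^\circ\,\dd V^*}{\dd a},
\]
so $b$ is the sum of a function of $y^n$ and a function of order at least $\mu$. Thus, for $\eta=0$,
\begin{equation}\label{eq-zero}
\begin{gathered}
a^-=0,\qquad\|b^-\|=O(|\rho|^{\mu+1}),\qquad\BB=B(U^*,V^*)=O(|\rho|^{k+l}),\\
\|U^-\|=O(|\rho|^{k+1}),\qquad\|V^-\|=O(|\rho|^{l+1}),
\end{gathered}
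\end{equation}
where $|\rho|^\infty$ means $0$. There are two cases.

\medskip
{\bf Case 1:} $k+l\le2\mu+1$. Take $\eta=0$. Then
\[
\BB=U_kV_lB_{kl}\,\rho^{k+l}+O(|\rho|^{k+l+1}),
\]
and the leading coefficient is non-zero by Lemma~\ref{lem-constants}. By \eqref{eq-zero}, the right side of \eqref{eq-key} is $O(|\rho|^{k+l+1})$. Let $\rho\to0$ along a ray on which the leading term of $\BB$ is real and negative. This contradicts \eqref{eq-key}.

\medskip
{\bf Case 2:} $k+l\ge2\mu+2$, including $l=\infty$. We cannot have $\mu=k_0+l-n$, since this would give $\mu\ge l+1$ and $2\mu+2>k+l$. Hence
\begin{equation}\label{eq-case2}
\mu=k+l_0-n,\qquad k_0+l>k+l_0.
\end{equation}
As $k_0\le k$, it follows that $l_0<l$. So $l_0=jn$ for an integer $j\ge2$. We choose
\[
e=n(j-1)-1\ge1,
\]
and compute $\dot\BB=\partial_\eta\BB$ at $\eta=0$. By \eqref{eq-BBdot} and conformality,
\[
\dot\BB=-\Res\big(\dot a\,\dd b^-+\dot b\,\dd a^-+\dot U\,\dd V^-+\dot V\,\dd U^-\big).
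\]
The first term has no residue, because $\dot a=\rho^ns^{-e}$ and $b^-$ both vanish at infinity. The second is zero. The third contributes $O(|\rho|^{k_0+l})$, which is $O(|\rho|^{k+l_0+1})$ by \eqref{eq-case2}. For the fourth we have, on $|s|=4$,
\[
\dot V=jV_{l_0}\rho^{l_0}\big(s^{n-1}(s-1)\big)^{j-1}s^{-e}+O(|\rho|^{l_0+1}),\qquad
U^-=U_k(y^k)^-+O(|\rho|^{k+1}).
\]
By the choice of $e$, $\big(s^{n-1}(s-1)\big)^{j-1}s^{-e}=s+O(1)$ at infinity. Lemma~\ref{lem-constants} now gives
\[
\dot\BB=c_0\,\rho^{k+l_0}+O(|\rho|^{k+l_0+1}),\qquad c_0=jU_kV_{l_0}N_k\ne0.
\]

Let $\rho>0$, and take $\eta=\vartheta\rho^{\mu-n}$, where $|\vartheta|=1$ and $\vartheta c_0=-|c_0|$. Note that $\mu-n\ge k$. By \eqref{eq-orders} and \eqref{eq-estimates}, $\partial_\eta^2\BB=O(\rho^{2n+2})$. So Taylor's formula, \eqref{eq-zero} and \eqref{eq-case2} yield
\begin{equation}\label{eq-gain}
\BB=O(\rho^{k+l})+\eta\dot\BB+O(|\eta|^2\rho^{2n+2})=-|c_0|\rho^{2\mu}+O(\rho^{2\mu+1}).
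\end{equation}
On the other hand, passing from $\eta=0$ to this value of $\eta$ changes each $\|f^-\|$ by $O(|\eta|\rho^{\ord f+1})$. Hence
\[
\|a^-\|+\|b^-\|=O(\rho^{\mu+1}),\quad\|U^-\|=O(\rho^{k+1}),\quad\|V^-\|=O(\rho^{l+1}+\rho^{\mu-n+l_0+1}).
\]
The right side of \eqref{eq-key} is therefore $O(\rho^{2\mu+2})$. For small $\rho$ this contradicts \eqref{eq-gain}.
\end{proof}

\subsection{False branch points}

By Theorems~\ref{thm-singular} and \ref{thm-true}, a representation \eqref{eq-sheet} with some $n\ge1$ holds near every $w_0\in D$, in a coordinate $y$ centered at $w_0$. We call $\vec{x}_0$ the \emph{sheet at $w_0$}. Its germ is unique up to a holomorphic change of parameter. It remains to show that $n=1$ everywhere, and this is a global matter.

The boundary map might be constant on some arcs, so we first collapse them. With $\theta$ as in \eqref{eq-monotone}, define
\begin{equation}\label{eq-collapse}
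\Theta(\varrho\,\mathrm{e}^{\ii t})=\varrho\,\mathrm{e}^{\ii((1-\varrho)t+\varrho\theta(t))}.
\end{equation}
This is a continuous map of $\overline D$ onto itself, and an orientation preserving homeomorphism of $D$. The map $\vec{x}$ is constant on its fibers. The quotient is a closed topological disc $\widehat D=D\cup\Gamma$, on which $\vec{x}$ is continuous and restricts to the identity of $\Gamma$. The complex structure of $D$ is kept unchanged.

Let $Z\subset\widehat D\times D$ be the set of pairs $(z_0,w_0)$ with the following property. Near $z_0$ we can write
\[
\vec{x}=\vec{x}_0\circ\tau,\qquad\tau(z_0)=0,
\]
where $\vec{x}_0$ is the sheet at $w_0$, and $\tau$ is continuous, and holomorphic at points of $D$. Since $\vec{x}_0$ is injective, near such a pair
\begin{equation}\label{eq-Z}
Z=\{(z,w):\tau(z)=y(w)^n\}.
\end{equation}
The relation $Z\cap(D\times D)$ is symmetric and contains the diagonal.

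Moreover, $Z$ is closed in $\widehat D\times D$. Indeed, let $(z_0,w_0)$ be a limit of pairs in $Z$. In a small ball about $\vec{x}(w_0)=\vec{x}(z_0)$, the sheet at $w_0$ is the zero set of two real analytic functions. Choose a neighborhood $N$ of $z_0$ which is mapped into this ball, with $N\cap D$ connected. Some open subset of $N\cap D$ is mapped into the sheet, and $\vec{x}_0^{-1}\circ\vec{x}$ is holomorphic there. By real analyticity both facts hold on all of $N\cap D$. Thus $(z_0,w_0)\in Z$.

\begin{lemma}\label{lem-boundary}
$Z\subset D\times D$.
\end{lemma}
\begin{proof}
Suppose that $Z$ meets $\Gamma\times D$. Identify $\widehat D$ with the closed unit disc as above, in order to speak of winding numbers, which we denote by $\ind$.

\emph{Step 1: lifting an arc.} A point of $\Gamma$ at which a non-constant coordinate of $\vec{x}$ attains its maximum does not occur in $Z$, by the maximum principle. By \eqref{eq-Z}, there are an open arc $J\subset\Gamma$ and a continuous map $w:J\to D$ with $(p,w(p))\in Z$. Take such a lift which cannot be extended, and let $\alpha,\beta$ be the endpoints of $J$, possibly equal. Since $\vec{x}(w(p))=p$, the map $w$ is injective.

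If $w(p)$ had a limit point $w_*\in D$ as $p\to\alpha$, then $(\alpha,w_*)\in Z$. By \eqref{eq-Z}, $w(p)$ would converge to $w_*$, and the lift would extend past $\alpha$. So all limit points lie on $\Gamma$, and $w(p)\to\alpha$. Likewise $w(p)\to\beta$ as $p\to\beta$.

Orient $J$ positively and consider the cycle $c=\bar J-w(\bar J)$. The arcs $w(\bar J)$ and $\Gamma\setminus J$ form a Jordan curve $c'$, and $\ind(c,\cdot)=1-\ind(c',\cdot)\ge0$ on $D\setminus w(J)$. This number is $1$ near points of $J$, and $0$ near points of $\Gamma\setminus\bar J$. Hence
\[
\Omega=\{z\in D\setminus w(J):\ind(c,z)>0\}
\]
is open and non-empty, and $L=\Omega\cup\bar J\cup w(J)$ is compact.

\emph{Step 2: for $p_0\in J$, the set $\vec{x}(L)$ contains a neighborhood of $p_0$ in the sheet at $w_0=w(p_0)$.} Use the notation of \eqref{eq-Z} at $(p_0,w_0)$. Take a small closed half-disc $H\subset L$ centered at $p_0$, and put $I=H\cap\Gamma$. The function $\tau$ is injective on $I$ and has only countably many zeros. So we may assume that $p_0$ is its only zero on $\partial H$. For small $t\notin\tau(I)$ put
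\[
\nu(t)=\ind(\tau(\partial H),t)+\sum_{y^n=t}\ind(c,y).
\]
The first term counts the solutions of $\tau=t$ in $H$, and all terms are non-negative.

We claim that $\nu$ is constant near $0$. Complete $w|_I$ to a loop $c_1$ in the $y$-chart by a path avoiding $w_0$. Let $c_2$ be the image of $c_1$ under $y\mapsto y^n$, so that $\ind(c_2,t)=\sum_{y^n=t}\ind(c_1,y)$. After cancellation of the common arcs, the cycle $c+c_1$ avoids $w_0$, and the cycle $\tau(\partial H)-c_2$ avoids $0$. Their winding numbers are constant near these points, and the claim follows by adding them.

The constant is positive, because $\tau$ is open on $H\cap D$ and the arc $\tau(I)$ has no interior. So every small $t$ either belongs to $\tau(H)$ or is the $n$-th power of a point of $\Omega$. This proves Step~2.

\emph{Step 3.} Let $\ell$ be a linear function with $\ell\circ\vec{x}$ non-constant. Its maximum on $L$ is not attained in $\Omega$. By Step~2 and the maximum principle on the sheet, it is not attained on $J$ or $w(J)$ either. So it is attained at $\alpha$ or $\beta$. As $\ell$ is arbitrary, $\vec{x}(L)$ lies in the segment joining $\alpha$ and $\beta$. This is impossible, since $\vec{x}$ has rank two on $\Omega$ away from isolated points.
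\end{proof}

\begin{theorem}\label{thm-false}
The minimizer has no false branch points.
\end{theorem}
\begin{proof}
By \eqref{eq-Z} and Lemma~\ref{lem-boundary}, $Z$ is an analytic curve in $D\times D$ which is closed in $\widehat D\times D$. So its second projection is proper, and is a branched covering of $D$ of some finite degree $d$. By symmetry the first projection is proper too. Suppose that there is a branch point. Then $d\ge2$, since $Z$ contains the pairs $(y,\mathrm{e}^{2\pi\ii/n}y)$ as well as the diagonal.

We return to the original coordinate on $D$. Let $z_1(w),\dots,z_d(w)$ be the fiber over $w$, and $\sigma_1(w),\dots,\sigma_d(w)$ its elementary symmetric functions, with $\sigma_0=1$. These are holomorphic on $D$, and the discriminant
\[
G(w)=\prod_{i<j}\big(z_i(w)-z_j(w)\big)^2
\]
does not vanish identically. As $|w|\to1$, all $|z_i(w)|\to1$. Hence $\sigma_d$ is a finite Blaschke product, and $\sigma_j/\sigma_d-\overline{\sigma_{d-j}}\to0$. Thus the imaginary part of $\sigma_j/\sigma_d+\sigma_{d-j}$ and the real part of $\sigma_j/\sigma_d-\sigma_{d-j}$ tend to $0$. By Schwarz reflection all $\sigma_j$, and therefore $G$, extend holomorphically across $\partial D$.

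All but countably many points of $\Gamma$ have a single preimage $w_0$ in $\partial D$. Since $\vec{x}(z_i(w))=\vec{x}(w)$, all $z_i(w)$ tend to such a point $w_0$ as $w\to w_0$, and so $G(w_0)=0$. Thus $G$ has infinitely many zeros on $\partial D$. It follows that $G\equiv0$, a contradiction.
\end{proof}

\section{The solution of the Plateau problem and examples}

\begin{theorem}\label{thm-main}
Let $\Gamma\subset\R^4_1$ be a uniformly acausal rectifiable Jordan curve. Then $E$ attains its minimum on $\mathcal{C}(\Gamma)$, and every minimizer restricts to a real analytic conformal spacelike stationary immersion of $D$. Its curvatures satisfy
\[
\sqrt{K^2+(K^\perp)^2}\;\dd M\le\frac{4\,\dd u\wedge\dd v}{(1-|z|^2)^2}.
\]
\end{theorem}
\begin{proof}
A minimizer exists by Proposition~\ref{prop-exist}, and is a generalized stationary disc by Proposition~\ref{prop-variation}. It has no singular points by Theorem~\ref{thm-singular}, and no branch points by Theorems~\ref{thm-true} and \ref{thm-false}. The estimate is Proposition~\ref{prop-curvature}.
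\end{proof}

\begin{corollary}
Every embedded closed spacelike $C^1$ curve in $\R^4_1$ whose points are pairwise spacelike separated bounds an immersed spacelike stationary disc.
\end{corollary}
\begin{proof}
The vectors $(p-q)/|p-q|$, together with the Euclidean unit tangent vectors, form a compact set of spacelike vectors. Hence \eqref{eq-acausal} holds.
\end{proof}

\begin{remark}
We do not claim that the conformal parametrization is injective on $\partial D$. After the reparametrization \eqref{eq-collapse}, however, the surface is the image of a closed topological disc whose boundary is mapped homeomorphically onto $\Gamma$. Its area is the least among generalized stationary discs in $\mathcal{C}(\Gamma)$. For $\Gamma\subset\R^3$, Theorem~\ref{thm-main} contains the first two classical theorems quoted in the introduction, in dimension three.
\end{remark}

The next consequence is the Lorentzian counterpart of Rad\'o's solution of the Dirichlet problem. It holds in every codimension. We regard $\R^N_1$ as $\R^2\times\R^{N-2}_1$.

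\begin{corollary}[The Dirichlet problem]
Let $\Omega\subset\R^2$ be a bounded convex domain, and let $f:\partial\Omega\to\R^{N-2}_1$ be a Lipschitz map whose graph satisfies \eqref{eq-acausal}. Then $f$ has a continuous extension to $\overline\Omega$, real analytic in $\Omega$, whose graph over $\Omega$ is a spacelike stationary surface.
\end{corollary}
\begin{proof}
The proofs of Proposition~\ref{prop-exist}, inequality \eqref{eq-basic} and Proposition~\ref{prop-variation} do not use $N=4$. They give a weakly conformal harmonic disc $\vec{x}$ spanning the graph of $f$. By the Rad\'o--Kneser--Choquet theorem \cite[Chapter~3]{Duren}, a harmonic map of $D$ whose boundary values run once, weakly monotonically, around $\partial\Omega$ is a diffeomorphism onto $\Omega$. This applies to $(x_1,x_2)$. So $\vec{x}$ parametrizes a graph over $\Omega$, which attains the boundary values $f$ continuously.

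The vectors $\vec{x}_u,\vec{x}_v$ are linearly independent, orthogonal, and have the same Lorentz norm. In Lorentz signature this forces them to be spacelike.
\end{proof}

Two examples show the limits of Theorem~\ref{thm-main}.

\begin{example}[An achronal curve bounding no stationary disc]
Let
\[
\gamma(t)=(\sin t,\ \sin2t,\ \cos t,\ \cos t).
\]
This is an embedded real analytic curve with spacelike tangent vectors. All its chords are spacelike, except the null chord joining $\gamma(0)$ and $\gamma(\pi)$. It bounds no immersed spacelike stationary disc.
\end{example}

Indeed, the coordinates of such a disc are harmonic, so it would lie in the hyperplane $x_3=x_4$. Being spacelike, it would project to the $(x_1,x_2)$-plane by a local diffeomorphism. The winding numbers of the projected boundary would then all have the same sign. But this projection is a figure eight, with winding numbers $1$ and $-1$.

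\begin{example}[A branched minimizer in $\R^5_1$]
The holomorphic disc $z\mapsto(z^2,z^3)\in\C^2\subset\R^5_1$ is bounded by a uniformly acausal Jordan curve. It minimizes $E$, and it has a true branch point.
\end{example}

Here all harmonic competitors lie in $\C^2$, where holomorphic curves minimize area \cite{Federer}. So the absence of branch points for minimizers does not extend to $\R^N_1$ with $N\ge5$.

\section{Open problems}

Theorem~\ref{thm-main} concerns discs, and its regularity statement is an interior one. This leaves several natural questions.

\begin{problem}
Let $\Gamma$ be smooth. Can a minimizer be constant on an arc of $\partial D$? If not, is it smooth and spacelike up to the boundary?
\end{problem}

The Euclidean argument against constant arcs breaks down here. Along such an arc, conformality only says that the radial derivative is a null vector, and it need not vanish. The catenoid in $\R^3_1$, which collapses a whole circle to its cone point, shows this behavior.

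\begin{problem}
Extend Theorem~\ref{thm-main} to several boundary curves and to higher genus, under a condition of Douglas type.
\end{problem}

The arguments of Section~6.2 are local, and should carry over. The proof of Theorem~\ref{thm-singular}, on the other hand, uses the explicit form of the limit in Lemma~\ref{lem-sewing}(2), which is special to the disc.

\begin{problem}
Is there a similar existence theorem in curved spacetimes, in particular in anti-de Sitter space?
\end{problem}

This is the setting of \cite{HRT,Wall}. One would need a replacement for formula \eqref{eq-douglas}, which relies on the linearity of harmonic maps into a flat space.\\

\noindent\textbf{Final remarks}\\

It is instructive to see where the proof distinguishes $\R^4_1$ from $\R^4$. In both spaces the normal directions at a branch point give two holomorphic functions $U,V$, one for each Gauss map, and the main term $B(U,V)$ of the variation is bilinear in them. The difference lies in the error term. In $\R^4$ the null directions of the normal plane are complex conjugate, and the error contains $\|U^-\|^2+\|V^-\|^2$. This can outweigh the main term when one Gauss map separates the sheets much earlier than the other, as happens for a holomorphic curve. In $\R^4_1$ these null directions are real, and \eqref{eq-key} contains only the product $\|U^-\|\,\|V^-\|$. The main term then wins unless one Gauss map is constant, and in that case acausality takes over through Lemma~\ref{lem-nullplane}.

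\end{document}
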